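\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\lb}{\lambda_\mathrm{b}}
\newcommand{\pc}{p_\mathrm{c}}
\newcommand{\sn}{\sigma_\mathrm{n}^2}
\newcommand{\UU}{\mathrm{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Coverage Limits of Millimeter Wave Networks: How Good Can an Analog Antenna Array Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Millimeter wave (mm-wave) networks rely on phase-controlled antenna arrays to contain interference. Existing coverage analyses evaluate a given antenna pattern, and leave open how much a better array could achieve. In this paper, we bound the coverage of Poisson networks over all phase settings and all placements of $N$ elements on a half-wavelength grid, for transmitters that know only their own link. No approximation of the antenna pattern is made. We first prove that, on a uniform linear array (ULA), plain beam steering maximizes the coverage probability exactly, for every array size, density, threshold, and path loss exponent $\alpha>2$. We then prove that no other placement, whatever its aperture, improves on the steered ULA by more than a factor $4/\pi$ (1.05 dB), measured by the supportable density in ad hoc networks with arbitrary fading and by the outage probability in cellular networks with Rayleigh fading. Consequently, the largest supportable density grows as $N$, $N/\ln N$, and $N^{4/\alpha}$ for $\alpha<4$, $\alpha=4$, and $\alpha>4$, respectively. The optimality of beam steering rests on a new extremal property of the Dirichlet kernel, which also proves the sharp Littlewood conjecture for all complex unimodular polynomials with consecutive frequencies and all exponents $0<p\le4$.
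\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{irectional} transmission is what makes dense millimeter wave (mm-wave) networks workable. An array of $N$ antennas raises the power at the intended receiver by a factor $N$, while most other receivers see only its side lobes. For reasons of cost, the array is usually driven through phase shifters, so that its weights have constant modulus.

The standard choice is a uniform linear array (ULA) whose phases steer the beam toward the intended receiver. This maximizes the signal power, but it ignores the interference caused to the rest of the network. A designer could reshape the side lobes with a nonlinear phase profile, or narrow the main lobe by spreading the elements over a much larger aperture. To know what directional arrays can do for a network, one therefore needs a bound that holds for all such designs at once.

\subsection{Related Works and Motivation}
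Coverage in mm-wave networks was analyzed with a two-level antenna pattern in \cite{bai}. Yu, Zhang, Haenggi, and Letaief \cite{yu} introduced the array size into the analysis through sinc and cosine approximations of the steered ULA, and found an outage probability that decays as $1/N$. A finer approximation was given in \cite{deng}. The role of a fractional moment of the antenna gain as a figure of merit was recognized in \cite{liew,wildman}, and in \cite{liew} its dependence on $N$ was fitted numerically for several classical arrays. Scaling laws under rich scattering appear in \cite{alammouri}. Antenna placement has been optimized against interferers with known directions \cite{leshem,zhu}, which requires cross-link information. None of these works gives a coverage bound that is valid for all analog arrays.

The obstacle is a classical problem in harmonic analysis. Let $D_N(z)=1+z+\dots+z^{N-1}$. The \emph{sharp Littlewood conjecture}, which goes back to \cite{hl} and is stated in the following form by Kleme\v{s} \cite{klemes}, concerns polynomials with $N$ terms and coefficients of modulus one. It asserts that $D_N$ has the smallest $L^p$ norm on the unit circle for $p\le2$, and the largest for $p\ge2$. As we will see, the network problem with path loss exponent $\alpha$ leads to $p=4/\alpha$.

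For $p=1$, the order $\ln N$ was established in \cite{konyagin,mps}, and the constant was improved in \cite{bloom}. Two recent preprints obtain exact results, again for $p=1$. Alsalem \cite{alsalem} treats coefficients equal to one, arbitrary frequencies, and sufficiently large $N$, while \cite{weighted} treats complex coefficients and consecutive frequencies. For general $p\le4$, Kleme\v{s} \cite{klemes} settled the case of consecutive frequencies and coefficients $\pm1$. In network terms, these exact results cover the single exponent $\alpha=4$, or one-bit phase shifters. To our knowledge, the case of interest for mm-wave links, namely continuous phases and $2<\alpha<4$, has remained open.

\subsection{Contributions}
We work with the actual antenna pattern, and the main bounds hold for every finite $N$.
\begin{itemize}
\item We prove that $D_N$ minimizes the mean of $\ln(1+t^2|f|^2)$, for every $t>0$, among all polynomials $f$ of degree $N-1$ whose complex coefficients have modulus at least one, and we find all minimizers. This proves the sharp Littlewood conjecture for consecutive frequencies and $0<p\le4$. For arbitrary frequencies, we prove the logarithmic inequality up to a factor $\pi/4$.
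\item It follows that beam steering is exactly coverage-optimal on the ULA, in both ad hoc and cellular networks, and that no array geometry gains more than a factor $4/\pi$ over the ULA. For large arrays in ad hoc networks, the possible gain vanishes as $\alpha$ approaches $2$.
\item We determine how the best supportable density scales with the array size. Linear growth is possible with analog arrays if and only if $\alpha<4$, whereas amplitude control restores it for every $\alpha$.
\end{itemize}
We do not prove that the factor $4/\pi$ can be replaced by one. That statement would amount to the sharp Littlewood conjecture for arbitrary frequencies and $p<2$.

\subsection{Organization}
Section \ref{sec:model} describes the system model. Section \ref{sec:frame} reduces coverage to a single functional of the antenna pattern and states the two extremal theorems. They are applied to ad hoc and cellular networks in Sections \ref{sec:adhoc} and \ref{sec:cell}, and Section \ref{sec:con} concludes. The longer proofs are in the appendices.

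\section{System Model}\label{sec:model}
\subsection{Network and Channel Models}
We use the single-path model of \cite{yu} with half-wavelength spacing and without a cutoff distance for line-of-sight (LOS) propagation. A finite LOS ball is discussed in Remark 3. The transmitters form a homogeneous Poisson point process $\Phi$ of density $\lb$ in the plane and use equal powers. The path loss exponent is $\alpha>2$, and $\delta=2/\alpha$. The signal-to-interference-plus-noise ratio (SINR) of the typical single-antenna receiver, located at the origin, is
\begin{equation}\label{sinr}
\mathrm{SINR}=\frac{h_0G_0r_0^{-\alpha}}{\sn+I},\qquad I=\sum_{x\in\Phi'}h_xG_x\|x\|^{-\alpha}.
\end{equation}
Here $h_0,h_x$ are fading power gains, $G_0,G_x$ are normalized array gains, and $\sn=\sigma^2/N$ is the normalized noise power. The coverage probability is $\pc=\mathbb{P}(\mathrm{SINR}>\tau)$.

In an \emph{ad hoc network}, $r_0$ is fixed and $\Phi'=\Phi$. The fading distributions are arbitrary, subject to $h_0>0$ almost surely and $0<\EE[h_x^\delta]<\infty$. This includes Nakagami fading, shadowing, and no fading. In a \emph{cellular network}, the receiver is served by the nearest point of $\Phi$, the remaining points form $\Phi'$, and we assume Rayleigh fading of unit mean power.

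\subsection{Analog Beamforming and Antenna Pattern}
An \emph{analog array} consists of integers $n_0<\dots<n_{N-1}$, which are the element positions in half-wavelengths, and weights $a_k/\sqrt N$ with $|a_k|=1$. Its array factor and its normalized gain at the spatial angle of departure $\vartheta$ are
\begin{equation}\label{af}
f(z)=\sum_{k=0}^{N-1}a_kz^{n_k},\qquad G=\frac{|f(e^{2\pi\ii\vartheta})|^2}{N^2}\le1.
\end{equation}
The aperture $n_{N-1}-n_0$ is unrestricted. The ULA has $n_k=k$.

An \emph{analog design} is any rule by which a transmitter selects its positions and phases from its own link and from private randomness. As in \cite{yu}, the angle $\vartheta_x$ from an interferer to the typical receiver is uniform on $[-\frac12,\frac12]$. The variables $f_x$, $\vartheta_x$, and $h_x$ are mutually independent. They are independent and identically distributed across interferers, and independent of $\Phi$ and of the typical link. We write $G$ for a generic $G_x$.

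The \emph{steered ULA} uses $a_k=e^{-2\pi\ii k\varphi}$, where $\varphi$ is the direction of its own receiver. It has $G_0=1$, and $G$ is distributed as $|D_N(z)|^2/N^2$ with $z$ uniform on the unit circle. Quantities that refer to this design carry the label $\UU$.

\section{A General Framework for Coverage Limits}\label{sec:frame}
In this section, we show that one functional of the antenna pattern controls coverage in both types of networks, and we then minimize that functional.

\subsection{SINR Analysis}
For an analog design, define
\begin{equation}
C(u)=\EE[\ln(1+uG)],\qquad u>0.
\end{equation}
Since $\int_0^\infty\ln(1+u)u^{-\delta-1}\dd u=\pi/(\delta\sin\pi\delta)$, we have
\begin{equation}\label{mellin}
\EE[G^\delta]=\frac{\delta\sin\pi\delta}{\pi}\int_0^\infty C(u)u^{-\delta-1}\dd u.
\end{equation}
The following lemma recasts standard computations \cite{haenggi,abg}.

\begin{lemma}\label{lem:cov}
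In an ad hoc network, $\pc\le\Psi_N(\lb\EE[G^\delta])$, where
\begin{equation}
\Psi_N(x)=\mathbb{P}\big[h_0>\tau r_0^\alpha(\sn+x^{1/\delta}Z)\big]
\end{equation}
and $Z>0$ is a random variable that is independent of $h_0$ and whose law does not depend on the design, on $\lb$, or on $N$. In a cellular network,
\begin{equation}\label{cellcov}
\pc\le\EE_{r_0}\big[\exp(-\tau\sn r_0^\alpha-\pi\lb r_0^2\varrho)\big],
\end{equation}
where
\begin{equation}\label{rho}
\varrho=\delta C(\tau)+\delta^2\tau^\delta\int_0^\tau C(u)u^{-\delta-1}\dd u.
\end{equation}
Both bounds are equalities if $G_0=1$.
\end{lemma}
\begin{IEEEproof}
Replacing $G_0$ by $1$ can only increase \eqref{sinr}, so let $G_0=1$. In the ad hoc case, the probability generating functional of $\Phi$ gives
\begin{equation*}
\EE[e^{-\xi I}]=\exp\big(-\pi\Gamma(1-\delta)\EE[h_x^\delta]\,\lb\EE[G^\delta]\,\xi^\delta\big).
\end{equation*}
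Hence $I$ has the law of $(\lb\EE[G^\delta])^{1/\delta}Z$ for a fixed positive stable variable $Z$.

In the cellular case, the coverage probability given $r_0$ is
\begin{equation*}
\exp\Big(-\tau\sn r_0^\alpha-\pi\lb\int_{r_0^2}^\infty\EE\Big[\frac{uG}{1+uG}\Big]\dd v\Big),
\end{equation*}
where $u=\tau r_0^\alpha v^{-\alpha/2}$. The integral equals $r_0^2\delta\tau^\delta\int_0^\tau C'(u)u^{-\delta}\dd u$, which is $r_0^2\varrho$ by integration by parts.
\end{IEEEproof}

Both \eqref{mellin} and \eqref{rho} are positive linear functionals of $C$. It therefore suffices to bound $C(u)$ from below for each $u$.

\subsection{Extremal Antenna Patterns}
Let $m$ be the uniform probability measure on the unit circle. Following \cite{klemes}, we consider
\begin{equation}
\MM(b)=\int\ln(1+|b|^2)\,\dd m,
\end{equation}
so that $C(u)$ is the average of $\MM(\sqrt u f/N)$ over the choice of $f$. Our main result is the following.

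\begin{theorem}\label{th1}
Let $f(z)=\sum_{k=0}^{N-1}a_kz^k$ have complex coefficients with $|a_k|\ge1$. For every $t>0$,
\begin{equation}\label{main}
\MM(tf)\ge\MM(tD_N).
\end{equation}
Equality holds if and only if $f(z)=cD_N(\omega z)$ with $|c|=|\omega|=1$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:A}.
\end{IEEEproof}

The functional $\MM$ is neither convex nor concave in the coefficients. The proof changes coordinates to the reflection coefficients of a lattice filter. In these coordinates, $\MM$ does not depend on the phases, and the problem that remains for the moduli has a convex relaxation which is tight at $D_N$.

\begin{corollary}\label{cor1}
Let $f(z)=\sum_{k=0}^{N-1}a_kz^k$ with $|a_k|=1$. Then $\|f\|_p\ge\|D_N\|_p$ for $0<p\le2$, and $\|f\|_p\le\|D_N\|_p$ for $2\le p\le4$.
\end{corollary}
\begin{IEEEproof}
For $0<p<2$, integrate \eqref{main} against $t^{-p-1}\dd t$. For $2<p<4$, note that $|f|^p$ is a positive constant times $\int_0^\infty[t^2|f|^2-\ln(1+t^2|f|^2)]t^{-p-1}\dd t$, and that $\|f\|_2=\|D_N\|_2$. The cases $p=2,4$ follow by continuity.
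\end{IEEEproof}

Next, we allow arbitrary positions. For $t>0$, put $\gamma=2\arsinh(t/2)$ and
\begin{equation}
\Lambda_N(t)=\ln\frac{\cosh\big((N+\frac12)\gamma\big)}{\cosh\big((N-\frac12)\gamma\big)}.
\end{equation}

\begin{theorem}\label{th2}
For every $N$-element analog array \eqref{af} and every $t>0$,
\begin{equation}\label{gen}
\MM(tf)\ge\Lambda_N(t)\quad\text{and}\quad\MM(tf)\ge\frac\pi4\,\MM(tD_N).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:B}.
\end{IEEEproof}

After averaging over the choice of $f$, the two theorems give, for all $u>0$,
\begin{equation}\label{compare}
C(u)\ge\begin{cases}C_\UU(u)&\text{for every design on the ULA},\\[2pt]
\frac\pi4C_\UU(u)&\text{for every analog design}.\end{cases}
\end{equation}

\emph{Remark 1:} The bounds extend to planar arrays if the two spatial angles are independent and uniform. Indeed, write the array factor as $f(\omega_1z^{c_1},\omega_2z^{c_2})$ with $\omega_1,\omega_2,z$ independent and uniform, choose integers $c_1,c_2$ that make the $N$ powers of $z$ distinct, and condition on $\omega_1,\omega_2$. For a full rectangular array, the powers can be made consecutive, so the first line of \eqref{compare} applies.

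\section{Coverage Limits of mm-Wave Ad Hoc Networks}\label{sec:adhoc}
We first compare all analog designs at a fixed array size, and then let the array size grow.

\subsection{Coverage Analysis}
\begin{prop}\label{prop1}
Consider an ad hoc network with any $N$, $\alpha>2$, $\tau$, noise power, and fading. Every design on the ULA satisfies
\begin{equation}
\pc(\lb)\le\pc^\UU(\lb),
\end{equation}
and every analog design satisfies
\begin{equation}
\pc(\lb)\le\pc^\UU\Big(\frac\pi4\lb\Big).
\end{equation}
\end{prop}
\begin{IEEEproof}
Insert \eqref{compare} into \eqref{mellin} and apply Lemma \ref{lem:cov}. The function $\Psi_N$ is non-increasing, and the lemma is an equality for the steered ULA.
\end{IEEEproof}

\emph{Remark 2:} On the ULA there is no trade-off between signal and interference. The phases that maximize the signal power also make the aggregate interference stochastically smallest. By the equality case of Theorem \ref{th1}, every nonlinear phase profile strictly increases $\EE[G^\delta]$.

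\emph{Remark 3:} Suppose that interferers beyond a LOS radius $R$ are blocked, as in \cite{yu}, and that the fading is Rayleigh. With $G_0=1$, this lowers $-\ln\pc$ by $\pi\lb\int_{R^2}^\infty\EE[\frac{uG}{1+uG}]\dd v$, where $u=\tau r_0^\alpha v^{-\alpha/2}$. Every analog array has $\EE[G^2]\le\EE[G]=1/N$, so the integrand lies between $(u-u^2)/N$ and $u/N$. Hence every design on the ULA satisfies
\begin{equation*}
\pc\le\pc^\UU\exp\Big(\frac{\pi\lb R^2\tau^2(r_0/R)^{2\alpha}}{(\alpha-1)N}\Big).
\end{equation*}
For the values $R=200$ m, $r_0=25$ m, $\lb=10^{-3}$ m$^{-2}$, $\tau=5$ dB, and $\alpha=2.1$ used in \cite{yu}, the factor is below $e^{0.19/N}$. We do not claim exact optimality for finite $R$.

\subsection{Impact of Directional Antenna Arrays}
Fix an outage target $\epsilon\in(0,1)$. Let $\lambda^\UU(N)$ be the supremum of the densities at which the steered ULA attains $\pc\ge1-\epsilon$, and let $\lambda^{\max}(N)$ be the corresponding supremum over all analog designs. The supremum of an empty set is taken to be zero.

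\begin{corollary}\label{cor2}
For every $N$,
\begin{equation}\label{sandwich}
\lambda^\UU(N)\le\lambda^{\max}(N)\le\frac4\pi\lambda^\UU(N).
\end{equation}
As $N\to\infty$,
\begin{equation}\label{scaling}
\lambda^{\max}(N)=\begin{cases}\Theta(N)&2<\alpha<4,\\ \Theta(N/\ln N)&\alpha=4,\\ \Theta(N^{4/\alpha})&\alpha>4.\end{cases}
\end{equation}
Moreover, for $2<\alpha<4$ and $p=4/\alpha$,
\begin{equation}\label{kappa}
\limsup_{N\to\infty}\frac{\lambda^{\max}(N)}{\lambda^\UU(N)}\le\frac{\pi^{p-1}\int_{-\infty}^\infty\big|\frac{\sin y}{y}\big|^p\dd y}{p(2^p-1)\zeta(p)},
\end{equation}
where $\zeta$ is the Riemann zeta function. The right-hand side tends to $1$ as $\alpha\downarrow2$.
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:C}.
\end{IEEEproof}

A sparse array can have an arbitrarily narrow main lobe. By \eqref{sandwich}, this is worth less than $28\%$ in density, and by \eqref{kappa} it is worth almost nothing for large arrays at the path loss exponents typical of LOS links. Without cross-link information, the supportable density is set by the number of elements and not by the aperture.

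\emph{Remark 4:} The loss of linear growth for $\alpha\ge4$ is caused by the constant modulus of the weights. Fix an integer $r>\alpha/4$, let $L=\lfloor N/r\rfloor$, and steer the tapered array factor $D_L^r$, normalized to unit power. Since $\|D_L^r\|_2^2\le L^{2r-1}$, this gives $G_0\ge L/N$. Also, $\EE[(G/G_0)^\delta]=\int|D_L/L|^{4r/\alpha}\dd m=\Theta(1/N)$. Amplitude control therefore supports a density of order $N$ for every $\alpha$.

\section{Coverage Limits of mm-Wave Cellular Networks}\label{sec:cell}
In a cellular network, no interferer is closer than the serving base station. The interference is no longer stable, and a bound on $\EE[G^\delta]$ does not suffice. Here we use the fact that \eqref{compare} holds for each $u$ separately.

\begin{prop}\label{prop2}
Consider a cellular network with Rayleigh fading and any $N$, $\alpha>2$, $\lb$, $\tau$, and noise power. Every design on the ULA satisfies $\pc\le\pc^\UU$, and every analog design satisfies
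\begin{equation}
1-\pc\ge\frac\pi4\big(1-\pc^\UU\big).
\end{equation}
\end{prop}
\begin{IEEEproof}
Let $O(\varrho)$ be one minus the right-hand side of \eqref{cellcov}. Then $1-\pc\ge O(\varrho)$ and $1-\pc^\UU=O(\varrho_\UU)$. By \eqref{rho} and \eqref{compare}, we have $\varrho\ge\varrho_\UU$ on the ULA and $\varrho\ge\frac\pi4\varrho_\UU$ in general. The function $O$ is increasing and concave with $O(0)\ge0$, so $O(\frac\pi4\varrho_\UU)\ge\frac\pi4O(\varrho_\UU)$.
\end{IEEEproof}

\emph{Remark 5:} If the receivers also use analog arrays, with independent uniform angles of arrival, then $G$ is a product of two independent gains, and \eqref{compare} can be applied to each in turn. Steering at both ends is then optimal on ULAs. For general geometries, Propositions \ref{prop1} and \ref{prop2} hold with $(\pi/4)^2$ in place of $\pi/4$.

\section{Conclusions}\label{sec:con}
We have derived coverage limits for uncoordinated analog arrays in Poisson networks. Beam steering is exactly optimal on the ULA, and no placement of the elements on the half-wavelength grid improves on it by more than $4/\pi$. The steered ULA studied in \cite{yu} is thus a nearly optimal design, and the growth rates \eqref{scaling} are limits of the analog architecture itself. Two questions remain open: whether the ULA is exactly optimal among all geometries, and whether the exact results extend to distance-dependent blockage and to cellular networks with Nakagami fading.

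\appendices
\section{Proof of Theorem \ref{th1}}\label{app:A}
\subsection{Reflection Coefficients}
For $F=(F_0,\dots,F_{N-1})$ with $|F_k|<1$, set $A_{-1}=1$, $B_{-1}=0$, and
\begin{equation}\label{rec}
\begin{split}
A_k&=A_{k-1}+\bar F_kz^{-k}B_{k-1},\\
B_k&=B_{k-1}+F_kz^kA_{k-1}.
\end{split}
\end{equation}
By induction, $B_k$ is a polynomial in $z$ and $A_k$ is a polynomial in $1/z$, both of degree at most $k$, and $A_k(\infty)=1$. Expanding the recursion, $B(z;F)=B_{N-1}$ equals
\begin{equation}\label{expand}
\sum_{l\ \mathrm{odd}}\ \sum_{j_1<\dots<j_l}F_{j_1}\bar F_{j_2}F_{j_3}\cdots F_{j_l}\,z^{j_1-j_2+j_3-\dots+j_l}.
\end{equation}
With $X_k=|F_k|^2$, define
\begin{equation*}
E(X)=-\sum_k\ln(1-X_k),\qquad b_F(z)=e^{E(X)/2}B(z;F).
\end{equation*}
The map $F\mapsto b_F$ is the nonlinear Fourier transform. The next lemma is standard \cite{tao}, and we include its proof for completeness.

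\begin{lemma}\label{lem:nlft}
We have $\MM(b_F)=E(X)$. Every polynomial $b$ of degree less than $N$ equals $b_F$ for some $F=F(b)$, which depends continuously on $b$ and is real if $b$ has real coefficients.
\end{lemma}
\begin{IEEEproof}
On the unit circle, \eqref{rec} gives $|A_k|^2-|B_k|^2=\prod_{j\le k}(1-X_j)>0$. Let $\Omega=\{|z|\ge1\}\cup\{\infty\}$. If $A_{k-1}$ has no zero in $\Omega$, then $|z^{-k}B_{k-1}/A_{k-1}|<1$ in $\Omega$ by the maximum principle, so $A_k$ has no zero there either. Thus $\int\ln|A_{N-1}|\dd m=0$. Since $1+|b_F|^2=e^{E(X)}|A_{N-1}|^2$ on the circle, the first claim follows.

Now let $\deg b\le n$. By the Fej\'er--Riesz theorem, there is a polynomial $a$ in $1/z$ of degree at most $n$, with no zero in $\Omega$ and $a(\infty)>0$, such that $|a|^2=1+|b|^2$ on the circle. As the outer function with this modulus, $a$ depends continuously on $b$, and it has real coefficients if $b$ does. Let $F_n$ be the value of $z^{-n}b/a$ at $\infty$. The maximum principle gives $|z^{-n}b/a|<1$ in $\Omega$. With $c=(1-|F_n|^2)^{-1/2}$, put
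\begin{equation*}
\tilde a=c(a-\bar F_nz^{-n}b),\qquad\tilde b=c(b-F_nz^na).
\end{equation*}
Then $\tilde b$ is a polynomial of degree at most $n-1$, $\tilde a$ has no zero in $\Omega$, $\tilde a(\infty)>0$, and $|\tilde a|^2=1+|\tilde b|^2$ on the circle. If $n\ge1$, the coefficient of $z^{-n}$ in this identity shows that $\tilde a$ has degree at most $n-1$. If $n=0$, then $(\tilde a,\tilde b)=(1,0)$. Finally, $a=c(\tilde a+\bar F_nz^{-n}\tilde b)$ and $b=c(\tilde b+F_nz^n\tilde a)$, which is \eqref{rec} up to the factor $c$. Repeating this step for $n=N-1,\dots,0$ yields $F(b)$.
\end{IEEEproof}

\subsection{A Hidden Concavity}
For $s>0$ and $X\in(0,\infty)^N$, let $\ell_s(X)=\ln B(s;\sqrt X)$, where the square root is taken entrywise. The principle used in the next proof, that a zero-free region implies log-concavity in fractional powers of the variables, appears in \cite{aasv}.

\begin{lemma}\label{lem:conc}
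For every $s>0$, the function $\ell_s$ is concave.
\end{lemma}
\begin{IEEEproof}
Replace $\bar F_k$ by $F_k$ and $z$ by $s$ in \eqref{rec}. Then $P(F)=B_{N-1}$ is a polynomial in $F$ with non-negative coefficients. We claim that $P\ne0$ on $\mathbb H^N$, where $\mathbb H$ is the open right half-plane. Let $R_k=s^{-k}B_k/A_k$, so that $A_0=1$ and $R_0=F_0\in\mathbb H$. If $A_{k-1}\neq0$ and $R=R_{k-1}/s\in\mathbb H$, then
\begin{equation*}
A_k=A_{k-1}(1+F_kR),\qquad s^{-k}B_k=A_{k-1}(R+F_k).
\end{equation*}
The real part of $(R+F_k)\overline{(1+F_kR)}$ is
\begin{equation*}
(1+|F_k|^2)\re R+(1+|R|^2)\re F_k>0.
\end{equation*}
Hence $A_k\ne0$ and $R_k\in\mathbb H$, which proves the claim.

Let $H_j=\partial_jP/P$. When the other variables are fixed in $\mathbb H$, the polynomial $P$ has no zero with $F_j\in\mathbb H$, so $\re H_j\ge0$ on $\mathbb H^N$. Fix $F\in(0,\infty)^N$ and signs $\varepsilon_i=\pm1$. Evaluating $H_j$ at the point with coordinates $F_i(1+\varepsilon_i\xi)/(1-\varepsilon_i\xi)$ gives a holomorphic function of $\xi$ in the unit disk with non-negative real part. By Carath\'eodory's inequality, its derivative at $0$ has modulus at most $2H_j(F)$. A suitable choice of the signs gives
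\begin{equation}\label{pick}
\sum_iF_i|\partial_iH_j(F)|\le H_j(F).
\end{equation}
Now let $X$ move along a line at constant velocity, and let $v$ be the velocity of $F=\sqrt X$. The acceleration of $F_j$ is $-v_j^2/F_j$, so the second derivative of $\ell_s$ is
\begin{equation*}
\sum_{i,j}\partial_iH_j\,v_iv_j-\sum_jH_j\frac{v_j^2}{F_j}.
\end{equation*}
This is non-positive by \eqref{pick}, the symmetry $\partial_iH_j=\partial_jH_i$, and the inequality $2|v_iv_j|\le v_j^2F_i/F_j+v_i^2F_j/F_i$.
\end{IEEEproof}

\subsection{The Gradient at the Dirichlet Kernel}
For $0\le k<N$, the derivative of $\MM$ at $tD_N$ in the direction $z^k$ is $2y_k$, where
\begin{equation}\label{yk}
y_k=\re\int\frac{t\,z^{-k}D_N}{1+t^2|D_N|^2}\,\dd m.
\end{equation}

\begin{lemma}\label{lem:mix}
There is a nonzero finite positive measure $\nu$, compactly supported in $(0,\infty)$, such that $y_k=\int s^k\dd\nu(s)$ for $0\le k<N$.
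\end{lemma}
\begin{IEEEproof}
We average first over the $N$ solutions of $z^N=w$, and then over $w$. For $w\ne1$ on the unit circle, define $\rho=\rho(w)\in(0,1)$ by $\rho+\rho^{-1}-2=t^2|1-w|^2$. For $|z|=1$,
\begin{equation}\label{factor}
|1-z|^2+t^2|1-w|^2=|1-\rho z|^2/\rho.
\end{equation}
If $z^N=w$, then $D_N=(1-w)/(1-z)$, and partial fractions give
\begin{equation*}
\begin{split}
\frac{D_N}{1+t^2|D_N|^2}&=\frac{(1-w)\rho(z-1)}{(1-\rho z)(z-\rho)}\\
&=\sum_{s\in\{\rho,1/\rho\}}\frac{s}{1+s}\cdot\frac{1-w}{1-sz}.
\end{split}
\end{equation*}
Since $(1-sz)^{-1}=(1-s^Nw)^{-1}\sum_{j<N}s^jz^j$, the average of $z^{-k}/(1-sz)$ over $z^N=w$ is $s^k/(1-s^Nw)$. Taking real parts, we obtain
\begin{equation*}
y_k=t\int\sum_{s\in\{\rho,1/\rho\}}s^k\,\frac{s(1+s^N)(1-\re w)}{(1+s)|1-s^Nw|^2}\,\dd m(w).
\end{equation*}
The values $\rho^{\pm1}$ stay in a compact subset of $(0,\infty)$. The weight of $s^k$ is positive and does not depend on $k$. It is bounded because $|1-s^Nw|^2\ge2s^N(1-\re w)$.
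\end{IEEEproof}

Let $F^\star=F(tD_N)$, which is real. Differentiating the identity $E=\MM(b_F)$ with respect to the real variable $F_j$ and using Lemma \ref{lem:mix}, we find
\begin{equation}\label{stat}
\frac{\partial E}{\partial F_j}=2\int\frac{\partial b_F(s)}{\partial F_j}\,\dd\nu(s)\qquad\text{at }F=F^\star.
\end{equation}

\begin{lemma}\label{lem:pos}
For every $t>0$, all entries of $F^\star$ are positive.
\end{lemma}
\begin{IEEEproof}
The vector $F^\star$ is continuous in $t$ and tends to $0$ as $t\to0$. Since $b_F=\sum_kF_kz^k+O(\|F\|^3)$, we have $F_k^\star=t+O(t^3)>0$ for small $t$. If the lemma failed, there would be a first $t>0$ at which all entries are non-negative and some $F_j^\star=0$. The left-hand side of \eqref{stat} would then vanish. However, \eqref{expand} would give $\partial b_F(s)/\partial F_j\ge s^j>0$, a contradiction.
\end{IEEEproof}

\subsection{Completion of the Proof}
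Let $X_j^\star=(F_j^\star)^2$ and $\dd\mu(s)=2tD_N(s)\,\dd\nu(s)$. By \eqref{yk}, the total mass of $\mu$ is $2t\sum_ky_k=2\eta$, where
\begin{equation*}
\eta=\int\frac{t^2|D_N|^2}{1+t^2|D_N|^2}\,\dd m\in(0,1).
\end{equation*}
By Lemma \ref{lem:pos}, we may use $X$ as coordinates near $F^\star$, and there $b_F(s)=\exp(E(X)/2+\ell_s(X))$. Thus \eqref{stat} reads $\nabla E=\int(\frac12\nabla E+\nabla\ell_s)\dd\mu$ at $X^\star$, that is,
\begin{equation}\label{kkt}
\int\nabla\ell_s(X^\star)\,\dd\mu(s)=(1-\eta)\nabla E(X^\star).
\end{equation}

Now let $F=F(tf)$ and $X_j=|F_j|^2$. By the triangle inequality in \eqref{expand}, each coefficient of $b_F$ is at most the corresponding coefficient of $b_{\sqrt X}$ in modulus. Hence, for all $s>0$,
\begin{equation*}
b_{\sqrt{X^\star}}(s)=tD_N(s)\le t\sum_k|a_k|s^k\le b_{\sqrt X}(s).
\end{equation*}
We take logarithms and apply the tangent inequality from Lemma \ref{lem:conc}, which extends by continuity to the case where some $X_j=0$. This gives
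\begin{equation*}
0\le\tfrac12\big[E(X)-E(X^\star)\big]+\nabla\ell_s(X^\star)\cdot(X-X^\star).
\end{equation*}
Integrating against $\mu$, and using \eqref{kkt} and the convexity of $E$, we obtain
\begin{equation*}
\begin{split}
0&\le\eta\big[E(X)-E(X^\star)\big]+(1-\eta)\nabla E(X^\star)\cdot(X-X^\star)\\
&\le E(X)-E(X^\star).
\end{split}
\end{equation*}
By Lemma \ref{lem:nlft}, this is \eqref{main}.

If equality holds, then $X=X^\star$, because $E$ is strictly convex. All coefficients of $b_{\sqrt X}$ then equal $t$. It follows that $|a_k|=1$, and that all terms of \eqref{expand} with the same power of $z$ have the same phase. In particular, $a_k$ has the phase of $F_k$, and for $0<k<N-1$ so does $F_{k-1}\bar F_kF_{k+1}\ne0$. Thus $a_{k-1}a_{k+1}=a_k^2$, which means that $a_k=c\,\omega^k$. The converse is clear.

\section{Proof of Theorem \ref{th2}}\label{app:B}
\subsection{The First Inequality}
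We test an outer function against the array positions. Outer functions have been used for such problems since \cite{mps}, and the same function as below appears in \cite[Propositions 2.7 and 2.8]{alsalem} with a non-optimized constant.

Let $a$ be the polynomial with no zero in $|z|\le1$, $a(0)>0$, and $|a|^2=1+t^2|f|^2$ on the circle. Then $a(0)^2=e^{\MM(tf)}$. Write $Q=a(0)/a=1+\sum_{d\ge1}Q_dz^d$. The coefficient of $z^{n_k}$ in $Qf$ is
\begin{equation}\label{ck}
c_k=a_k+\sum_{j<k}a_jQ_{n_k-n_j}.
\end{equation}
Since $|Q|^2+t^2|Qf|^2=a(0)^2$, Parseval's identity gives
\begin{equation}\label{pars}
\sum_{d\ge1}|Q_d|^2+t^2\sum_k|c_k|^2\le e^{\MM(tf)}-1.
\end{equation}

Let $W_k=\sinh((N-k)\gamma)$ and $w_k=W_k-W_{k+1}>0$. Let $g_d$ be the sum of $w_k$ over all pairs $j<k$ with $n_k-n_j=d$. Since $|a_k|=1$, \eqref{ck} implies
\begin{equation}\label{test}
W_0=\sum_{k=0}^{N-1}w_k\le\sum_kw_k|c_k|+\sum_{d\ge1}g_d|Q_d|.
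\end{equation}
For fixed $k,k'$, the equation $n_k-n_j=n_{k'}-n_{j'}$ has at most $\min(k,k')$ solutions with $j<k$ and $j'<k'$, because either index determines the other. Therefore,
\begin{equation*}
\sum_dg_d^2\le\sum_{k,k'}w_kw_{k'}\min(k,k')=\sum_{k=1}^{N-1}W_k^2.
\end{equation*}
Since $w_{k-1}-w_k=t^2W_k$, summation by parts gives $\sum_kw_k^2+t^2\sum_{k\ge1}W_k^2=W_0w_0$. Applying the Cauchy--Schwarz inequality to \eqref{test} and using \eqref{pars}, we conclude that
\begin{equation*}
e^{\MM(tf)}\ge1+\frac{t^2W_0}{w_0}=1+\frac{2\sinh\frac\gamma2\,\sinh N\gamma}{\cosh((N-\frac12)\gamma)}=e^{\Lambda_N(t)}.
\end{equation*}

\subsection{The Second Inequality for $N\le3$}
For $N\le2$, $|f|$ and $|D_N|$ have the same distribution. For $N=3$, we have $|f|=|1+z_1+z_1z_2|$ on the circle, where $z_1,z_2$ are unimodular multiples of positive powers of $z$. Let $e_0+e_1z+e_2z^2$ be the real Fej\'er--Riesz factor of $1+t^2|D_3|^2$ with no zero in the closed unit disk. Comparing coefficients shows that
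\begin{equation*}
1+t^2|f|^2=\frac12\sum_{i=1}^2|e_0+e_1z_i+e_2z_1z_2|^2.
\end{equation*}
The concavity of the logarithm and Jensen's formula give $\MM(tf)\ge\ln e_0^2=\MM(tD_3)$.

\subsection{The Second Inequality for $N\ge4$}
It suffices to prove that $\MM(tD_N)\le\frac4\pi\Lambda_N(t)$. Put $x=N\gamma$, so that $\gamma\le x/4$. For $w=e^{2\ii\theta}$, let $v=|\sin\theta|=|1-w|/2$. In \eqref{factor} we then have $\rho=e^{-\psi(v)}$, where $\psi(v)=2\arsinh(tv)$. The function $\psi$ is concave with $\psi(0)=0$ and $\psi(\frac12)=\gamma$, so
\begin{equation}\label{psi}
\psi(v)\le2v\gamma\qquad\text{for }v\ge\tfrac12.
\end{equation}
Multiply \eqref{factor} over the solutions of $z^N=w$, and recall that $\int\ln|1-z|\,\dd m=0$. This yields
\begin{align}
\MM(tD_N)&=\int\Big[\psi(v)+\frac2N\ln|1-\rho^Nw|\Big]\dd m(w)\label{fib1}\\
&=\frac1N\int\ln\Big[1+\frac{\sinh^2(N\psi(v)/2)}{v^2}\Big]\dd m(w).\label{fib2}
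\end{align}

\emph{Case 1: $x\le1.45$.} Since $\sinh(Ny)/\sinh y$ increases with $y$, the fraction in \eqref{fib2} is largest at $v=1$. By \eqref{psi}, $\MM(tD_N)\le\frac2N\ln\cosh x$. On the other hand,
\begin{equation*}
\begin{split}
\Lambda_N(t)&=2\artanh\Big(\tanh x\,\tanh\frac\gamma2\Big)\\
&\ge\gamma\Big(1-\frac{\gamma^2}{12}\Big)\tanh x\ge\frac{0.989}{N}\,x\tanh x.
\end{split}
\end{equation*}
The ratio $2\ln\cosh x/(x\tanh x)$ is increasing, because its numerator and denominator vanish at $0$ and the ratio of their derivatives, $2/(1+2x/\sinh2x)$, is increasing. Its value at $x=1.45$ is below $1.25$. Since $1.25/0.989<4/\pi$, the claim follows.

\emph{Case 2: $x\ge1.45$.} The mean of $v$ is $2/\pi$, so Jensen's inequality and \eqref{psi} give $\int\psi(v)\dd m\le\frac4\pi\gamma$.

Next, \eqref{factor} shows that
\begin{equation*}
\psi(v)=\int\ln\big(|1-z|^2+t^2|1-w|^2\big)\dd m(z).
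\end{equation*}
For fixed $z\ne1$, the integrand is a constant plus $2\ln|1-\rho'w|$ with $0<\rho'<1$. Hence, as a function of $w$, $\psi$ has non-positive Fourier coefficients at all nonzero indices. They are summable because $\psi$ is Lipschitz. Expanding the exponential, we see that $\rho^c=e^{-c\psi}$ has non-negative Fourier coefficients for every $c>0$. For $0<r<1$, it follows that
\begin{equation*}
\begin{split}
\int\ln|1-r\rho^Nw|\,\dd m&=-\sum_{k\ge1}\frac{r^k}{k}\int\rho^{kN}\re w^k\,\dd m\\
&\le-r\int\rho^N\re w\,\dd m.
\end{split}
\end{equation*}
Since $|1-r\rho^Nw|^2\ge r\rho^N|1-w|^2$, we may let $r\uparrow1$ by dominated convergence. Integration by parts gives
\begin{equation*}
\begin{split}
\frac2N\int\rho^N\re w\,\dd m&=\frac{4}{\pi N}\int_0^{\pi/2}e^{-N\psi(\sin\theta)}\cos2\theta\,\dd\theta\\
&=\frac4\pi J,
\end{split}
\end{equation*}
where
\begin{equation*}
J=\int_0^1v\sqrt{1-v^2}\,\frac{2t\,e^{-N\psi(v)}}{\sqrt{1+t^2v^2}}\,\dd v.
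\end{equation*}
By \eqref{fib1}, $\MM(tD_N)\le\frac4\pi(\gamma-J)$. It remains to show that $J\ge\gamma-\Lambda_N(t)$.

The probability density $3v\sqrt{1-v^2}$ on $[0,1]$ has mean $3\pi/16\in(0.5,0.59)$ and second moment $2/5$. Jensen's inequality and \eqref{psi} give
\begin{equation*}
J\ge\frac{2t}{3}\cdot\frac{e^{-N\psi(3\pi/16)}}{\sqrt{1+2t^2/5}}\ge\frac{2t}{3}\cdot\frac{e^{-1.18x}}{\sqrt{1+2t^2/5}}.
\end{equation*}
Furthermore, since $1-\tanh y\le2e^{-2y}$,
\begin{equation*}
\begin{split}
\gamma-\Lambda_N(t)&=\int_{x-\gamma/2}^{x+\gamma/2}(1-\tanh y)\,\dd y\\
&\le2e^{-2x}\sinh\gamma=2t\,e^{-2x}\sqrt{1+t^2/4}.
\end{split}
\end{equation*}
The product of the two square roots is at most $1+t^2/2=\cosh\gamma\le\cosh(x/4)$. It is therefore enough that $e^{0.82x}\ge3\cosh(x/4)$. At $x=1.45$, the left-hand side exceeds $3.28$ and the right-hand side is below $3.21$. The left-hand side has the larger logarithmic derivative, so the inequality holds for all $x\ge1.45$.

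\section{Proof of Corollary \ref{cor2}}\label{app:C}
Inequality \eqref{sandwich} is immediate from Proposition \ref{prop1}. Let $x_N=\sup\{x\ge0:\Psi_N(x)\ge1-\epsilon\}$. Since $h_0$ and $Z$ are positive and finite almost surely and $\sn\to0$, the sequence $x_N$ is bounded away from $0$ and $\infty$ for large $N$. By Lemma \ref{lem:cov}, $\lambda^\UU(N)=x_N/\EE[G_\UU^\delta]$, and no design supports a density above $x_N/\EE[G^\delta]$.

With $p=4/\alpha=2\delta$,
\begin{equation*}
\EE[G_\UU^\delta]=\frac{1}{\pi N}\int_{-\pi N/2}^{\pi N/2}\Big|\frac{\sin y}{N\sin(y/N)}\Big|^p\dd y.
\end{equation*}
On this range, $2|y|/\pi\le|N\sin(y/N)|\le|y|$. Hence the integral is $\Theta(1)$, $\Theta(\ln N)$, or $\Theta(N^{1-p})$ for $p>1$, $p=1$, or $p<1$, respectively. Together with \eqref{sandwich}, this proves \eqref{scaling}.

Let $1<p<2$. By dominated convergence, $N\EE[G_\UU^\delta]\to\frac1\pi\int_{-\infty}^\infty|\sin y/y|^p\dd y$. For any analog design, Theorem \ref{th2} gives $C(u)\ge\Lambda_N(\sqrt u/N)$, and
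\begin{equation*}
N\Lambda_N\Big(\frac{\sqrt u}{N}\Big)\to\sqrt u\tanh\sqrt u=\sum_{k\ge0}\frac{2u}{u+(k+\frac12)^2\pi^2}.
\end{equation*}
By \eqref{mellin} and Fatou's lemma, the infimum of $N\EE[G^\delta]$ over all designs has lower limit at least
\begin{equation*}
p\sum_{k\ge0}\big((k+\tfrac12)\pi\big)^{-p}=\frac{p(2^p-1)\zeta(p)}{\pi^p}.
\end{equation*}
This proves \eqref{kappa}. Its right-hand side is continuous in $p$ and equals $1$ at $p=2$.

\end{document}
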